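\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\vp}{\varphi}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ord}{{\mathcal O}}
\newcommand{\diag}{\mathrm{diag}}

\newenvironment{prf}{\noindent{\it Proof} \ }{\hfill$\Box$\medskip}
\newenvironment{prfof}[1]{\noindent{\it Proof of #1} \ }{\hfill$\Box$\medskip}

\begin{document}

\title{Quasitrivial Deformations of Semisimple Bihamiltonian Structures:
a Short Proof of the Liu--Zhang Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Liu--Zhang classification of quasitrivial
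deformations of a semisimple bihamiltonian structure of hydrodynamic type.
It rests on the two leading coefficients of a linearized equation and on the
positivity of an Euler operator.
\end{abstract}

\section{Introduction}

Let $P_1,P_2$ be compatible Poisson operators of hydrodynamic type \cite{DN}
in $n$ dependent variables. When the pair is semisimple, the eigenvalues
$u^1,\dots,u^n$ of the second metric with respect to the first serve as local
coordinates, the canonical coordinates. Both metrics are diagonal in them
\cite{Fer}, with contravariant components $g_1^i=f^i(u)$ and $g_2^i=u^if^i(u)$,
and the operators read
\begin{equation}\label{P}
P_a^{ii}=g_a^i\,\p_x+\frac12(\p_xg_a^i),\qquad
P_a^{ki}=\frac{g_a^k}{2f^i}\frac{\p f^i}{\p u^k}\,u^i_x
-\frac{g_a^i}{2f^k}\frac{\p f^k}{\p u^i}\,u^k_x\quad(k\ne i).
\end{equation}
We work on a convex coordinate domain $U$, on which the $f^i$ and the
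differences $u^i-u^k$, $k\neq i$, have no zeros.

A \emph{deformation} of $P=(P_1,P_2)$ is a pair of compatible Poisson operators
\begin{equation}\label{def}
\Pi_a=P_a+\sum_{m\ge1}\ve^m\sum_{l=0}^{m+1}A_{m,l;a}\,\p_x^l,\qquad a=1,2,
\end{equation}
where the entries of $A_{m,l;a}$ are differential polynomials of degree
$m+1-l$, with $\deg\p_x^su^i=s$. If everything is taken modulo $\ve^{N+1}$, one
speaks of a deformation of order $N$. Consider changes of variables
\begin{equation}\label{miura}
u^i\mapsto u^i+\sum_{k\ge1}\ve^kF^i_k(u,u_x,\dots,u^{(m_k)}).
\end{equation}
Following Dubrovin and Zhang \cite{DZ}, we call (\ref{miura}) a
\emph{quasi-Miura transformation} if the $F^i_k$ are smooth functions, and a
\emph{Miura transformation} if each $F^i_k$ is a differential polynomial of
degree $k$. Deformations related by a Miura transformation are
\emph{equivalent}. A deformation related to $P$ by a quasi-Miura transformation
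is \emph{quasitrivial}.

Lorenzoni \cite{Lo} classified the deformations of the dispersionless KdV pair
up to $\ve^4$. Liu and Zhang \cite{LZ} then obtained the following two theorems
for all semisimple pairs.

\begin{thm}\label{thm1}
Two quasitrivial deformations of $P$ are equivalent if and only if they are
equivalent modulo $\ve^3$.
\end{thm}

\begin{thm}\label{thm2}
The equivalence classes of quasitrivial deformations of $P$ of order $2$ are in
one-to-one correspondence with the collections
$c=(c_1(u^1),\dots,c_n(u^n))$ of smooth functions of one variable.
\end{thm}

They derived both from a computation of the quasitrivial part of the second
bihamiltonian cohomology, which is Theorem \ref{thm3} below. That computation
brings the densities of two functionals to a normal form, and then removes the
remaining poles by means of a family of second order operators $Z^m_{ij}$ and
binomial identities for them. Functionals of first order are treated
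separately. Dubrovin, Liu and Zhang \cite{DLZ} later showed that every
deformation is quasitrivial. Carlet, Kramer and Shadrin \cite{CKS}, building on
\cite{LZ2,CPS}, computed the whole second cohomology without using
quasitriviality. Their proof goes through several nested spectral sequences,
and it does not produce the explicit cocycles.

In this paper we give a shorter proof of the three theorems of \cite{LZ}. We
do not normalize densities. Instead we look at the leading symbol of their
Hessians modulo differential polynomials. If its order is $r$, this symbol turns
out to be diagonal, with entries $p_i/u^i_x$ for some differential polynomials
$p_i$. One further identity says that, modulo $u^i_x$, the polynomial $p_i$ is
an eigenvector with eigenvalue $1-r/2$ of a triangular operator whose
eigenvalues are nonnegative. Hence $r=2$, and the functions $c_i$ can be read
off. Beyond formula (\ref{P}) and the flatness of the first metric, only
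elementary variational calculus is used. We need neither spectral sequences nor
the vanishing theorem for the higher Poisson cohomology \cite{Get,DMS}.

Computing modulo differential polynomials is an idea of \cite{LZ}, and our
Lemma \ref{lem-top} is an operator version of computations in Lemma 4.2 there.
The main simplification is Lemma \ref{lem-weight}, which takes the place of the
operators $Z^m_{ij}$. Its eigenvalue equation extends the last identity in the
proof of \cite[Lemma 4.4]{LZ}, which is reached there only after the dependence
on derivatives of order above two has been eliminated. An Euler operator with
the same weights $1+s/2$ occurs in the spectral sequences of \cite{CPS,CKS}.

Section \ref{sec2} fixes the notation and collects the facts that we need from
variational calculus. The theorems are proved in Section \ref{sec3}, and
Section \ref{sec4} illustrates the argument in the scalar case.

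\section{Local Poisson structures modulo differential polynomials}\label{sec2}

Put $u^{i,s}=\p_x^su^i$ and $\p_{i,s}=\p/\p u^{i,s}$. The ring of differential
polynomials is $\A=C^\infty(U)[u^{i,s}:s\ge1]$. The coefficients of quasi-Miura
transformations are defined on an open part of the jet space, which we take in
the form $U\times V_1\times V_2\times\cdots$. Here $u^{(s)}$ ranges over a
nonempty convex open set $V_s\subset{\mathbb R}^n$, and no $u^i_x$ vanishes on
$V_1$. Let $\R\supset\A$ be the ring of smooth functions of finitely many
variables on this domain. No homogeneity or rationality is required of them.

We write $h\sim h'$ if $h-h'\in\A$, and extend this notation coefficientwise to
vectors, matrices and differential operators. The relation $\sim$ is preserved
by $\p_x$, by the $\p_{i,s}$, by taking adjoints, and by composition with
operators whose coefficients lie in $\A$.

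For $h\in\R$, the variational derivative $\dl h$ of $\int h\,dx$ has components
$\sum_s(-\p_x)^s\p_{i,s}h$. The linearization of $\al\in\R^n$ is the matrix
operator
$$
(\ell_\al)^{ik}=\sum_{s\ge0}(\p_{k,s}\al_i)\,\p_x^s .
$$
We use the following classical facts \cite{Ol}. One has
$\dl(\xi\cdot\al)=\ell_\al^*\xi+\ell_\xi^*\al$, and the operator $\ell_{\dl h}$
is self-adjoint. Conversely, if $\al\in\A^n$ and $\ell_\al^*=\ell_\al$, then
$\al=\dl h$, where $h\in\A$ is given for any $u_0\in U$ by Volterra's formula
\begin{equation}\label{volterra}
h=\int_0^1(u-u_0)\cdot\al[u_0+t(u-u_0)]\,dt .
\end{equation}
We call $\al\in\R^n$ \emph{almost closed} if $\ell_\al^*\sim\ell_\al$.

\begin{lem}\label{lem-elem}
Let $h\in\R$.
\begin{itemize}
\item[(a)] If $\p_{i,s}h\sim0$ for all $i$ and all $s\ge1$, then $h\sim0$.
\item[(b)] If $\p_xh\sim0$, then $h\sim0$.
\item[(c)] If $\dl h\sim0$, then $h\sim\p_xg$ for some $g\in\R$.
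\end{itemize}
\end{lem}

\begin{prf}
For (a), integrate along segments in $V_1\times V_2\times\cdots$ issuing from a
fixed point. Part (b) follows from (a) by descending induction on $s$, since
$\p_{i,s}h=\p_{i,s+1}\p_xh-\p_x\p_{i,s+1}h$.

In (c), formula (\ref{volterra}) lets us subtract a differential polynomial and
assume $\dl h=0$. Suppose that $h$ has order $N\ge1$. From
$\p_{k,2N}(\dl h)_i=\pm\p_{i,N}\p_{k,N}h$ we get $h=\sum_ia_iu^{i,N}+b$, with
$a_i,b$ of order less than $N$. Then
$\p_{k,2N-1}(\dl h)_i=\pm(\p_{k,N-1}a_i-\p_{i,N-1}a_k)$, so $a_i=\p_{i,N-1}g$
for some $g$ of order less than $N$. Subtracting $\p_xg$ lowers the order of
$h$. Finally, a function of order zero with $\dl h=0$ is constant.
\end{prf}

The Lie derivative of a skew-adjoint operator $H$ along an evolutionary vector
field $Y\in\R^n$ is
$$
L_YH=Y(H)-\ell_YH-H\ell_Y^*,
$$
where $Y(H)$ is obtained by applying $\sum(\p_x^sY^i)\p_{i,s}$ to the
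coefficients of $H$. A transformation $u\mapsto u+\ve^kY+\Ord(\ve^{k+1})$ changes
any pair $P+\Ord(\ve)$ by $-\ve^kL_YP+\Ord(\ve^{k+1})$, where
$L_YP=(L_YP_1,L_YP_2)$.

For a Poisson operator $H$ and any $\al\in\R^n$ we have the standard identity
\begin{equation}\label{jac}
L_{H\al}H=-H(\ell_\al-\ell_\al^*)H .
\end{equation}
Indeed, $\ell_\al$ cancels from the difference of the two sides, leaving an
expression linear in $\al$ and its total derivatives. This expression vanishes
whenever $\al$ is a function of $x$ alone, because $H\al$ is then a Hamiltonian
vector field. So it vanishes identically. Applying (\ref{jac}) to $P_1$, $P_2$
and $P_1+P_2$, we obtain
\begin{equation}\label{jac2}
L_{P_1\al}P_2+L_{P_2\al}P_1
=-P_1(\ell_\al-\ell_\al^*)P_2-P_2(\ell_\al-\ell_\al^*)P_1 .
\end{equation}

The next lemma is the usual computation of the first Poisson cohomology
(cf.\ \cite{DZ,DMS}), carried out modulo $\A$.

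\begin{lem}\label{lem-H1}
If $Y\in\R^n$ and $L_YP_1\sim0$, then $Y\sim P_1\al$ with $\al$ almost closed.
\end{lem}

\begin{prf}
This statement and Lemma \ref{lem-elem}(b),(c) are invariant under changes of
coordinates on $U$. We may therefore use flat coordinates, in which
$P_1=\eta\,\p_x$ with $\eta$ constant, symmetric and invertible. For
$y=\eta^{-1}Y$ the hypothesis becomes $\ell_y\p_x+\p_x\ell_y^*\sim0$. Applying
this operator to the $j$-th constant basis vector gives $\p_x(\dl y_j)\sim0$. By
Lemma \ref{lem-elem}(b),(c) we have $y\sim\p_x\al$ for some $\al\in\R^n$. The
hypothesis now reads $\p_x\circ(\ell_\al-\ell_\al^*)\circ\p_x\sim0$. Hence
$\ell_\al-\ell_\al^*$ has no highest nonpolynomial coefficient, that is, it is
$\sim0$.
\end{prf}

\section{The quasitrivial cohomology and the proof of the main theorems}
\label{sec3}

The differentials $d_a=[P_a,\,\cdot\,]$ act on functionals by $d_aI=P_a\dl I$
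and on vector fields by $d_aX=L_XP_a$. The bihamiltonian cohomology $H^2_m$,
$m\ge1$, is the space of $X\in\A^n$ of degree $m$ with $d_1d_2X=0$, modulo the
fields $d_2I-d_1J$ where $I,J$ have polynomial densities of degree $m-1$. Its
quasitrivial part $\hat H^2_m$ consists of the classes of those $X$ that equal
$d_2I-d_1J$ for some $I,J$ with densities in $\R$.

For $c=(c_1(u^1),\dots,c_n(u^n))$ put
$$
I_c=\int\sum_ic_iu^i_x\log|u^i_x|\,dx,\qquad
J_c=\int\sum_iu^ic_iu^i_x\log|u^i_x|\,dx,
$$
and $X_c=d_2I_c-d_1J_c$.

\begin{thm}[\cite{LZ}]\label{thm3}
The space $\hat H^2_m$ is zero for $m\ne2$. The map $c\mapsto[X_c]$ is a linear
isomorphism onto $\hat H^2_2$.
\end{thm}

Formula (\ref{P}) gives the following identity of operators, valid for all $k,i$:
\begin{equation}\label{b}
P_2^{ki}-P_1^{ki}\circ u^i=b_{ki}(u)\,u^i_x,\qquad b_{ii}=-\tfrac12f^i .
\end{equation}
The off-diagonal functions $b_{ki}=(u^k-u^i)f^k\p_{k,0}f^i/(2f^i)$ will play no
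role. Since
\begin{equation}\label{dI}
(\dl I_c)_i=-\frac{\p_x(c_iu^i_x)}{u^i_x},\qquad
(\dl J_c)_i=u^i(\dl I_c)_i-c_iu^i_x,
\end{equation}
identity (\ref{b}) shows that $X_c$ is polynomial of degree $2$:
\begin{equation}\label{Xc}
X_c^k=\sum_i\left(P_1^{ki}(c_iu^i_x)-b_{ki}\,\p_x(c_iu^i_x)\right),\qquad
\p_{i,2}X_c^i=\tfrac32f^ic_i .
\end{equation}
All three theorems will follow from the converse statement.

\begin{prop}\label{main}
Let $\al,\bt\in\R^n$ be almost closed, and let $P_2\al\sim P_1\bt$. Then
$\al\sim\dl I_c$ and $\bt\sim\dl J_c$ for some $c$.
\end{prop}

In the next two lemmas $\al,\bt$ satisfy these hypotheses and do not both lie in
$\A^n$. Write
$$
\ell_\al=\sum_sS_s\p_x^s,\qquad \ell_\bt=\sum_sT_s\p_x^s,
$$
and let $r$ be the largest $s$ for which $S_s$ or $T_s$ is not polynomial. By
Lemma \ref{lem-elem}(a), $r\ge1$. Put $\sigma_i=S_r^{ii}=\p_{i,r}\al_i$.

\begin{lem}\label{lem-top}
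The number $r$ is even, $S_r\sim\diag(\sigma_i)$ and
$T_r\sim\diag(u^i\sigma_i)$. Moreover,
$$
u^i_x\sigma_i\sim0,\qquad
\p_{k,s}\sigma_i\sim0\quad\mbox{for }k\ne i,\ s\ge r-2 .
$$
\end{lem}

\begin{prf}
The coefficients of $P_a$ depend only on $u$ and $u_x$. Linearizing
$P_2\al\sim P_1\bt$ therefore gives
\begin{equation}\label{lin}
P_2\ell_\al-P_1\ell_\bt\sim\mbox{an operator of order at most }1 .
\end{equation}
The coefficient of $\p_x^{r+1}$ yields $T_r^{ki}\sim u^kS_r^{ki}$. Almost
closedness gives $S_r^{ki}\sim(-1)^rS_r^{ik}$, and the same for $T_r$. Hence
$(u^k-u^i)S_r^{ki}\sim0$, so $S_r$ and $T_r$ have the stated form. For odd $r$
their diagonal entries would be polynomial as well, contrary to the choice of
$r$. Thus $r$ is even and $r\ge2$.

We may now take the coefficient of $\p_x^r$ in (\ref{lin}). By (\ref{b}), it gives
\begin{equation}\label{sub}
f^k\left(T_{r-1}^{ki}-u^kS_{r-1}^{ki}\right)\sim b_{ki}u^i_x\sigma_i .
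\end{equation}
The coefficient of $\p_x^{r-1}$ in the conditions of almost closedness gives
\begin{equation}\label{adj}
S_{r-1}^{ki}+S_{r-1}^{ik}\sim r\,\dl_{ki}\,\p_x\sigma_i,\qquad
T_{r-1}^{ki}+T_{r-1}^{ik}\sim r\,\dl_{ki}\,\p_x(u^i\sigma_i).
\end{equation}
For $k=i$ these relations say that
$\frac r2f^iu^i_x\sigma_i\sim-\frac12f^iu^i_x\sigma_i$. So $u^i_x\sigma_i\sim0$.

Now let $k\ne i$. We have just shown that the right hand side of (\ref{sub}) is
polynomial. Adding the relations $T_{r-1}^{ki}\sim u^kS_{r-1}^{ki}$ and
$T_{r-1}^{ik}\sim u^iS_{r-1}^{ik}$, and using (\ref{adj}), we get
$S_{r-1}^{ik}\sim0$. Thus $\p_{k,s}\al_i\sim0$ for all $s\ge r-1$, and so
$\p_{k,s}\sigma_i\sim0$ for these $s$. Finally, apply $\p_{k,r-1}$ to the
relation $\p_{i,r-1}\al_i\sim\frac r2\p_x\sigma_i$ from (\ref{adj}). This gives
$$
0\sim\p_{k,r-1}\p_x\sigma_i=\p_x\p_{k,r-1}\sigma_i+\p_{k,r-2}\sigma_i
\sim\p_{k,r-2}\sigma_i ,
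$$
which is the remaining case $s=r-2$.
\end{prf}

\begin{lem}\label{lem-weight}
We have $r=2$ and $\sigma_i\sim-c_i(u^i)/u^i_x$ for some smooth functions $c_i$.
\end{lem}

\begin{prf}
Fix $i$. By Lemma \ref{lem-top} we can write $\sigma_i\sim p/u^i_x$, where
$p\in\A$ does not contain $u^i_x$. We derive an eigenvalue equation for $p$ and
then solve it.

\smallskip
\noindent{\em Step 1: the equation.}
Let $\vp(x)$ be an arbitrary function. Put $\xi_a^k=P_a^{ki}\vp$ and
$X=P_2\al-P_1\bt\in\A^n$. As the $P_a$ are skew-adjoint,
$\vp X^i+\xi_2\cdot\al-\xi_1\cdot\bt$ is a total derivative. Taking its
variational derivative and using almost closedness, we find
\begin{equation}\label{var}
\ell_\al\xi_2+\ell_{\xi_2}^*\al\sim\ell_\bt\xi_1+\ell_{\xi_1}^*\bt .
\end{equation}
Both sides are linear in $\vp,\vp',\vp'',\dots$, and (\ref{var}) holds
coefficientwise. We take the coefficient of $\vp'$ in the $i$-th component.

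Let $D_a$ be the derivation of $\R$ that sends $u^{k,s}$, $s\ge0$, to the
coefficient of $\vp'$ in $\p_x^s\xi_a^k$. By (\ref{P}),
\begin{equation}\label{Da}
D_au^{i,s}=\left(1+\frac s2\right)\p_x^sg_a^i,\qquad
D_au^{k,s}=s\,\p_x^{s-1}P_a^{ki}\quad(k\ne i).
\end{equation}
In particular, $D_au^{k,s}$ is a differential polynomial of degree $s$ for every
$k$. The coefficient in question is
\begin{equation}\label{coef}
D_2\al_i+\sum_ke_{2,k}\,\al_k\sim D_1\bt_i+\sum_ke_{1,k}\,\bt_k .
\end{equation}
Here $e_{a,k}$ is the coefficient of $\vp'$ in
$\p_{i,0}\xi_a^k-\p_x\p_{i,1}\xi_a^k$. It is a function of $u$ alone, and
$e_{a,i}=\frac12\p_{i,0}g_a^i$.

Apply $\p_{i,r}$ to (\ref{coef}). We have
$$
\p_{i,r}D_2\al_i=D_2\sigma_i+\sum_{k,s}(\p_{i,r}D_2u^{k,s})\,\p_{k,s}\al_i
\sim D_2\sigma_i+\left(1+\frac r2\right)(\p_{i,0}g_2^i)\,\sigma_i .
$$
Indeed, the terms with $s<r$ vanish for reasons of degree, and those with
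$s\ge r$ are polynomial unless $(k,s)=(i,r)$. The same computation applies to
$D_1\bt_i$, with $u^i\sigma_i$ in place of $\sigma_i$. Since $S_r$ and $T_r$ are
diagonal modulo $\A$, we obtain
$$
D_2\sigma_i+\frac{r+3}2(\p_{i,0}g_2^i)\,\sigma_i\sim
D_1(u^i\sigma_i)+\frac{r+3}2(\p_{i,0}g_1^i)\,u^i\sigma_i .
$$
Put $D=D_2-u^iD_1$. Because $D_1u^i=f^i$ and
$\p_{i,0}g_2^i-u^i\p_{i,0}g_1^i=f^i$, the last relation is
$D\sigma_i+\frac{r+1}2f^i\sigma_i\sim0$. By (\ref{Da}), $Du^i_x=\frac32f^iu^i_x$.
Substituting $\sigma_i\sim p/u^i_x$, we arrive at
\begin{equation}\label{eigen}
Dp+\frac{r-2}2\,f^ip\in u^i_x\,\A .
\end{equation}

\noindent{\em Step 2: positivity.}
By (\ref{Da}) and (\ref{b}), $D$ annihilates all functions of $u$, and for
$s\ge1$
$$
Du^{i,s}=\left(1+\frac s2\right)f^iu^{i,s}+\cdots,\qquad
Du^{k,s}=s\,b_{ki}u^{i,s}+\cdots\quad(k\ne i).
$$
The dots stand for terms at least quadratic in the $x$-derivatives of $u$.
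Grade $\A$ by giving height $3$ to $u^{i,s}$ and height $2$ to $u^{k,s}$, for
$k\ne i$ and $s\ge1$, and height $0$ to functions of $u$. Then
$$
D=f^i\E+(\mbox{terms that raise the height}),\qquad
\E=\sum_{s\ge1}\left(1+\frac s2\right)u^{i,s}\p_{i,s}.
$$
Suppose that a nonzero $q\in\A$ does not contain $u^i_x$ and satisfies
(\ref{eigen}) in place of $p$. Its part $q_0$ of lowest height then satisfies
$(\E+\frac{r-2}2)q_0=0$. Monomials are eigenvectors of $\E$ with nonnegative
eigenvalues. So $r=2$, and $q_0$ contains no $u^{i,s}$ with $s\ge1$.

If $r>2$, it follows that $p=0$ for every $i$. Then $S_r\sim T_r\sim0$, which
is impossible. Hence $r=2$. By Lemma \ref{lem-top}, for $k\ne i$ and all $s\ge0$
the polynomial $\p_{k,s}p$ is divisible by $u^i_x$, and is therefore zero. Thus
$p=-c_i(u^i)+q$, where every monomial of $q$ contains some $u^{i,s}$, $s\ge2$.
As $Dc_i=0$, the polynomial $q$ also satisfies (\ref{eigen}). By the previous
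paragraph $q=0$.
\end{prf}

\begin{prfof}{Proposition \ref{main}}
If $\al,\bt\in\A^n$, take $c=0$. Otherwise take $c$ from Lemma \ref{lem-weight}.
Since $X_c$ is polynomial, the pair $\al-\dl I_c$, $\bt-\dl J_c$ again satisfies
the hypotheses. By (\ref{dI}) and the two lemmas, the coefficients of $\p_x^s$,
$s\ge2$, in its linearizations are polynomial. Lemma \ref{lem-weight} rules this
out unless both members of the pair lie in $\A^n$.
\end{prfof}

\begin{prfof}{Theorem \ref{thm3}}
Let $X=d_2I-d_1J$ be polynomial of degree $m$. By Proposition \ref{main} and
(\ref{volterra}), we have $\dl I=\dl I_c+\dl I'$ and $\dl J=\dl J_c+\dl J'$,
where $I',J'$ have polynomial densities. So $X=X_c+d_2I'-d_1J'$. Taking the part
of degree $m$, we see that $[X]=0$ if $m\ne2$ and $[X]=[X_c]$ if $m=2$.

By (\ref{Xc}), each $X_c$ defines a class in $\hat H^2_2$. Suppose that this
class is zero, so that $X_c=d_2I'-d_1J'$ with densities of the form
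$\sum_ka_k(u)u^k_x$. The $i$-th variational derivative of such a density is
$\sum_k(\p_{i,0}a_k-\p_{k,0}a_i)u^k_x$, which does not contain $u^i_x$. Hence
$\p_{i,2}X_c^i=0$, and $c=0$ by (\ref{Xc}).
\end{prfof}

We now pass to deformations. Put $Y_c=P_1\dl I_c$. By (\ref{jac}) and
(\ref{jac2}),
\begin{equation}\label{Qc}
Q_c:=-L_{Y_c}P=(0,\,L_{X_c}P_1).
\end{equation}
This pair is polynomial, of the degree required of an $\ve^2$-term in
(\ref{def}).

\begin{lem}\label{lem-step}
Let $\Pi$ and $\Pi'=\Pi+\ve^NQ$ be quasitrivial deformations of order $N\ge1$.
Then there is $Z\in\A^n$ of degree $N$ such that $Q=-L_ZP$ if $N\ne2$, and
$Q=-L_ZP+Q_c$ for some $c$ if $N=2$.
\end{lem}

\begin{prf}
We compute modulo $\ve^{N+1}$. A quasi-Miura transformation taking $\Pi$ to $P$
takes $\Pi'$ to $P+\ve^NQ$. Since $\Pi'$ is quasitrivial too, some quasi-Miura
transformation $u\mapsto u+\ve^kY+\cdots$ takes $P$ to $P+\ve^NQ$. If $k<N$, then
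$L_YP=0$. In that case the flow $\exp(-\ve^kY)$ preserves $P$, and composing with
it increases $k$. So we may assume that $k=N$, and then $Q=-L_YP$.

In particular $L_YP_1\sim L_YP_2\sim0$. By Lemma \ref{lem-H1}, $Y\sim P_1\al$
with $\al$ almost closed. By (\ref{jac2}),
$L_{P_2\al}P_1\sim-L_{P_1\al}P_2\sim0$. Lemma \ref{lem-H1} applies again and
gives $P_2\al\sim P_1\bt$ with $\bt$ almost closed. Proposition \ref{main} now
shows that $Y=Y_c+Z'$ with $Z'\in\A^n$. Thus $Q=Q_c-L_{Z'}P$. Comparing
homogeneous parts, we can take for $Z$ the part of $Z'$ of degree $N$.
\end{prf}

\begin{prfof}{Theorems \ref{thm1} and \ref{thm2}}
Equivalent deformations are clearly equivalent modulo $\ve^3$. Conversely,
suppose that two quasitrivial deformations agree modulo $\ve^N$, where $N\ge3$.
By Lemma \ref{lem-step}, a Miura transformation $u\mapsto u+\ve^NZ$ applied to
the first makes them agree modulo $\ve^{N+1}$. It also preserves quasitriviality.
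The composition of these transformations for $N=3,4,\dots$ converges
$\ve$-adically to a Miura transformation. This proves Theorem \ref{thm1}.

For Theorem \ref{thm2} we compute modulo $\ve^3$. By (\ref{Qc}), the pair
$P+\ve^2Q_c$ is the image of $P$ under $u\mapsto u+\ve^2Y_c$. So it is a
quasitrivial deformation of order $2$. Apply Lemma \ref{lem-step} with $\Pi=P$,
first for $N=1$ and then for $N=2$. It shows that every quasitrivial deformation
of order $2$ is equivalent to one of these.

Finally, suppose that a Miura transformation takes $P+\ve^2Q_{c'}$ to
$P+\ve^2Q_{c''}$, and put $c=c''-c'$. The same transformation takes $P$ to
$P+\ve^2Q_c$. Removing its $\ve$-term as in the proof of Lemma \ref{lem-step},
we get $Q_c=-L_ZP$ with $Z\in\A^n$ of degree $2$. For any polynomial vector field
$Z$ of degree $2$, the coefficient of $\p_x^3$ in $(L_ZP_a)^{ii}$ equals
$-2g_a^i\,\p_{i,2}Z^i$. Hence $L_ZP_1=0$ forces this coefficient to vanish for
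$a=2$ as well. On the other hand, by (\ref{Xc}), the coefficient of $\p_x^3$ in
$(L_{X_c}P_1)^{ii}$ is $-3(f^i)^2c_i$. So $c=0$, and Theorem \ref{thm2} is proved.
\end{prfof}

\section{An example}\label{sec4}

Let $n=1$ and $f=1$, so that $P_1=\p_x$ and $P_2=u\,\p_x+\frac12u_x$. Here $D$
coincides with $\E$, and (\ref{eigen}) becomes
$$
\sum_{s\ge2}(s+2)\,u^{(s)}\frac{\p p}{\p u^{(s)}}=(2-r)\,p .
$$
For $r\ge2$, a nonzero polynomial solution exists only when $r=2$, and it is then
a function of $u$. Formula (\ref{Xc}) gives $X_c=\frac32\p_x(c\,u_x)$, so the
normal form $P+\ve^2Q_c$ is
$$
\left(\p_x,\ \ u\,\p_x+\frac12u_x
-\frac32\,\ve^2\left(\p_x^2\circ c\circ\p_x+\p_x\circ c\circ\p_x^2\right)\right).
$$
For $c=-\frac1{24}$ the correction is $\frac{\ve^2}8\p_x^3$, and we recover the
KdV pair. The transformation $u\mapsto u+\ve^2Y_c$ is then the familiar
$u\mapsto u+\frac{\ve^2}{24}\p_x^2\log|u_x|$ of \cite{DZ}.

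\section{Concluding remarks}

The classification of quasitrivial deformations has been reduced to Proposition
\ref{main}, whose proof uses only the two coefficients of (\ref{lin}) and the
single coefficient (\ref{coef}) of (\ref{var}). We close with two remarks.

\smallskip
\noindent{\em Remark 1.} The coefficient $-3(f^i)^2c_i$ found at the end of
Section \ref{sec3} shows that the functions $-c_i$ are the central invariants of
\cite{DLZ}. Our sign is that of \cite{LZ}.

\smallskip
\noindent{\em Remark 2.} Two later theorems, both conjectured in \cite{LZ},
complete the picture. Every deformation of $P$ is quasitrivial \cite{DLZ}, so
this hypothesis can be dropped from Theorem \ref{thm1}. Every deformation of
order $2$ extends to all orders \cite{CPS}. Neither result is used or reproved
here.

\end{document}
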